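# Volterra operators on spaces of Dirichlet series: failure of Fefferman duality and the exact dependence on the exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a Dirichlet series $g$ whose Volterra operator $T_g$ is compact on $\mathcal H^2$, although $g$ is not in the dual of $\mathcal H^1$. This answers Question 2 of Brevig, Perfekt and Seip. We also determine all possible sets of exponents $p$ for which a Volterra operator is bounded on $\mathcal H^p$, or on the Bergman spaces $\mathcal A^p_\mu$ with $\mu$ doubling. They are exactly the $F_\sigma$ sets that are closed under multiplication by positive integers. The first result rests on a theorem of independent interest: there is no dimension-free Fejér–Riesz factorization, even if infinitely many squares are allowed and only their mean degree is controlled.

## 1. Introduction

We identify a Dirichlet series with its Bohr lift, which has one variable for each prime, and write $f_\sigma(s)=f(s+\sigma)$. Integrals with no measure indicated, and the norms $\|\cdot\|_p$, refer to normalized Haar measure on a torus.

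A probability measure $\mu$ on $[0,\infty)$ is *admissible* if $0\in\operatorname{supp}\mu$. It is *doubling* if also $\mu[0,2\sigma]\le C\mu[0,\sigma]$ for all $\sigma>0$. For $0<p<\infty$, the space $\mathcal A^p_\mu$ is the completion of the Dirichlet polynomials under
$$\|f\|_{p,\mu}^p=\int\|f_\sigma\|_p^p\,d\mu(\sigma).$$
The choice $\mu=\delta_0$ gives the Hardy space $\mathcal H^p$. The choice $d\mu=c_\alpha\sigma^\alpha e^{-2\sigma}d\sigma$, with $\alpha>-1$, gives the Bergman space $\mathcal A^p_\alpha$ of [BL]. Both measures are doubling. The Volterra operator is
$$T_gf(s)=-\int_s^\infty f(w)g'(w)\,dw .$$

Two facts govern the theory on the unit disc. First, boundedness of $T_g$ on Hardy and standard Bergman spaces does not depend on $p$. Second, for Hardy spaces the symbol class is BMOA, which is $(H^1)^*$ by Fefferman's theorem. Brevig, Perfekt and Seip [BPS, Questions 1 and 2] asked whether, for Dirichlet series, boundedness on $\mathcal H^2$ implies boundedness on every $\mathcal H^p$, and whether it at least implies $g\in(\mathcal H^1)^*$. The second question is part of the problem of identifying the counterpart of BMO on $\mathbb T^\infty$; see [SS, Problem 3.1] and [KQSS].

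### Previous results

Let $\mathcal G$ be the class of series with $g_\sigma\in\mathcal H^2$ for all $\sigma>0$. Put $\beta_\mu(\sigma)=\int(\sigma-u)_+\,d\mu(u)$. For $g\in\mathcal G$ define
$$[g]_{p,\mu}^2=\sup_{f}\ \|f\|_{p,\mu}^{-p}\int_0^\infty\Big(\int|f_\sigma|^p|g'_\sigma|^2\Big)\beta_\mu(\sigma)\,d\sigma,\tag{1.1}$$
where $f$ runs over the nonzero Dirichlet polynomials. Write $[g]_p=[g]_{p,\delta_0}$, and let
$$E_\mu(g)=\{p\in(0,\infty): T_g\text{ is bounded on }\mathcal A^p_\mu\}.$$

- By [BPS], $T_g$ is bounded on $\mathcal H^p$ if and only if $[g]_p<\infty$. Hence $E_{\delta_0}(g)$ is closed under integer multiples. Boundedness on $\mathcal H^1$ implies $g\in(\mathcal H^1)^*$, while $g\in(\mathcal H^1)^*$ does not imply boundedness on $\mathcal H^2$.
- Gómez-Cabello, Lefèvre and Queffélec [GLQ, §7] proved, for $g\in\mathcal A^p_\mu$, that $[g]_{p,\mu}<\infty$ is sufficient for boundedness on $\mathcal A^p_\mu$ when $p\ge1$, and necessary when $p\ge2$. They also gave a sufficient and a necessary Bloch-type condition, both independent of $p$.
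- Li and Wang [LW] recently answered Question 1 by constructing $g$ with $E_{\delta_0}(g)=2\mathbb N$. Their theorem does not decide Question 2.
- Andersson [An] realized every closed subset of $[1,\infty)$ as the set of finite exponents $p\ge 1$ for which some linear operator is bounded on $\mathcal H^p$. His operators are not Volterra operators.

### New results

**Theorem A.** *There is $g\in\mathcal H^2$ such that $T_g$ is compact on $\mathcal H^2$, but $f\mapsto\langle f,g\rangle$ is unbounded in the $\mathcal H^1$ norm. Thus $g$ is not the Riesz projection of any function in $L^\infty(\mathbb T^\infty)$.*

So Question 2 has a negative answer, and the identification of the Volterra symbols with $(H^1)^*$ fails in both directions.

**Theorem B.** *For $E\subset(0,\infty)$ the following are equivalent.*

1. *$E$ is an $F_\sigma$ set and $kE\subset E$ for every $k\in\mathbb N$.*
2. *$E=E_\mu(g)$ for some Dirichlet series $g$ and some admissible $\mu$.*
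3. *There is a Dirichlet series $g$ such that $E_\mu(g)=E$ for every doubling $\mu$.*

In particular, on the Hardy scale and on each standard Bergman scale, **boundedness for $p$ implies boundedness for $q$ if and only if $q/p$ is an integer**. No condition independent of $p$ can therefore close the gap between the Bloch-type conditions of [GLQ]. There is a Volterra operator that is bounded exactly for the rational exponents, and there is none that is bounded exactly for the irrational ones.

We need the Carleson criterion in all cases, so we include a short proof of it.

**Theorem C.** *Let $0<p<\infty$ and $g\in\mathcal G$.*

*(a) For every admissible $\mu$, $\|T_g\|_{\mathcal A^p_\mu\to\mathcal A^p_\mu}\asymp_p[g]_{p,\mu}$.*

*(b) $T_g$ is bounded on $\mathcal A^p_\alpha$ if and only if $\sigma^2\int|f_\sigma|^p|g'_\sigma|^2\le C\|f\|_p^p$ for all Dirichlet polynomials $f$ and all $0<\sigma\le1$. This condition does not depend on $\alpha$.*

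For a Hilbert-space-valued $F\in H^2(\mathbb T^n)$, let $\mathcal R(F)=\sum_\alpha|\alpha|\,|\widehat F(\alpha)|^2$. When $\|F\|_2=1$ this is the mean degree of $F$. The main step towards Theorem A is the following result.

**Theorem D.** *For every $K>0$ there are $n$ and a trigonometric polynomial $u\ge0$ on $\mathbb T^n$, with $\int u=1$ and spectrum in $\{-1,0,1\}^n$, such that every $F\in H^2(\mathbb T^n;\ell^2)$ with $|F|^2=u$ has $\mathcal R(F)>Kn$.*

Section 2 proves Theorem C. Section 3 converts certain inequalities on finite tori into Volterra symbols, for any $p$. Section 4 proves Theorems D and A, and Section 5 proves Theorem B.

Normalized linear forms, tensor powers, auxiliary variables and blocks on disjoint sets of primes also appear in [LW], where the upper bounds come from Hilbert space arguments. Section 4 borrows the classical imaginary Riesz product and the Bell expression of [CHSH]. The duality argument in §4.4 is in the spirit of Lieb's density functional [Li].

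## 2. The Carleson criterion

We use Weissler's inequality [W] in its several-variable form [Ba, BBSS]. For analytic polynomials $F$,
$$\|F(r_1z_1,r_2z_2,\dots)\|_q\le\|F\|_p\qquad(0<p\le q<\infty,\ \ 0\le r_j\le\sqrt{p/q}).\tag{2.1}$$
A standard consequence is that $f\mapsto f_\sigma$ maps $\mathcal H^p$ boundedly into $\mathcal H^q$ for all finite $p,q$ and all $\sigma>0$. Thus $\mathcal A^p_\mu$ consists of those $f\in\mathcal G$ for which $\|f\|_{p,\mu}=\sup_{\delta>0}\|f_\delta\|_{p,\mu}$ is finite. Since $T_g1=g-g(\infty)$, boundedness of $T_g$ forces $g\in\mathcal G$.

For $\lambda\in\overline{\mathbb D}^\infty$ put $g^\lambda(z)=g(\lambda_1z_1,\lambda_2z_2,\dots)$. Let $\lambda(n)$ have its first $n$ entries equal to $1-1/n$ and all other entries zero.

**Lemma 2.1.** *Let $g\in\mathcal G$, and let $N(g)$ denote either $[g]_{p,\mu}$ or the norm of $T_g$ on $\mathcal A^p_\mu$. Then $N(g^\lambda)\le N(g)=\sup_nN(g^{\lambda(n)})$. Moreover,*
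$$[g]_{kp,\mu}\le[g]_{p,\mu}\le[g]_p\qquad(k\in\mathbb N).\tag{2.2}$$

*Proof.* Fix a Dirichlet polynomial $f$ and $\delta>0$. Consider $\|(T_{g^\lambda}f)_\delta\|^p_{p,\mu}$, and the integral in (1.1) for $g^\lambda$ restricted to $\sigma>\delta$. As functions of $\lambda$, both are uniform limits of the corresponding expressions for the partial sums of $g$. They are therefore continuous in the product topology and subharmonic in each coordinate, so their maxima are attained on $\mathbb T^\infty$. There $N(g^\lambda)=N(g)$ by rotation invariance. Letting $\delta\to0$ gives $N(g^\lambda)\le N(g)$. Continuity at $(1,1,\dots)$ gives the formula for $N(g)$.

The first inequality in (2.2) follows by testing on $f^k$. For the second, the integral in (1.1) is the $d\mu(u)$-average of the corresponding integral for $\delta_0$, $f_u$ and $g_u$, and $[g_u]_p\le[g]_p$. ∎

**Proof of Theorem C(a).** By Lemma 2.1 we may assume that $g$ is nonconstant, depends on finitely many variables, and is holomorphic near the closed polydisc. We omit the subscripts $p,\mu$. Then $\|g'_\sigma\|_\infty\le C_g2^{-\sigma}$, so $[g]<\infty$. By uniform approximation, (1.1) also applies to functions $f$ with this smoothness.

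On $(0,\infty)\times\mathbb T^\infty$, let $d\rho$ be $\beta_\mu(\sigma)d\sigma$ times Haar measure, and put $d\nu=|g'|^2d\rho$. For a $\mathbb C^2$-valued series $H$ with the same smoothness we have the Hardy–Stein formula
$$\|H\|^p\asymp_p|H(\infty)|^p+\int|H|^{p-2}|H'|^2\,d\rho.\tag{2.3}$$
To see this, put $M(\sigma)=\int(|H_\sigma|^2+\epsilon)^{p/2}$. By invariance under vertical translation, $M''$ is the integral of the Laplacian in $s$ of the integrand. That Laplacian is comparable to $(|H|^2+\epsilon)^{p/2-1}|H'|^2$. Now integrate $M(u)=M(\infty)+\int_u^\infty(\sigma-u)M''(\sigma)d\sigma$ against $\mu$, and let $\epsilon\to0$.

Let $f\neq0$ be a Dirichlet polynomial, $h=T_gf$ and $H=(f,h)$. Then $\|h\|^p\asymp\int|h|^{p-2}|f|^2d\nu$. The two applications of Hölder's inequality below follow Pau's method, as used in [BPS].

Suppose $p\ge2$. Hölder's inequality gives $\|h\|^p\lesssim[g]^2\|h\|^{p-2}\|f\|^2$, so $\|T_g\|\lesssim[g]$. Conversely, normalize $\|T_g\|=1$. Then
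$$\int|f|^pd\nu\le\int|H|^{p-2}|H'|^2d\rho\lesssim\|H\|^p\lesssim\|f\|^p.$$

Suppose $p<2$, and normalize $[g]=1$. Then
$$\|h\|^p\le\|H\|^p\lesssim|f(\infty)|^p+\int|f|^{p-2}|f'|^2d\rho+\int|f|^pd\nu\lesssim\|f\|^p.$$
Conversely,
$$\int|f|^pd\nu\le\Big(\int|h|^{p-2}|f|^2d\nu\Big)^{p/2}\Big(\int|h|^pd\nu\Big)^{1-p/2}\lesssim\|h\|^p,$$
so $\|T_g\|\gtrsim1$. ∎

**Proof of Theorem C(b).** Here $\beta_\mu(\sigma)\asymp\sigma^{\alpha+2}$ on $(0,1]$. The function $\Phi(\sigma)=\int|f_\sigma|^p|g_\sigma'|^2$ is nonincreasing, by subharmonicity. Testing (1.1) on $n^{-s}f$, with $1/\sigma\le\log n\le2/\sigma$, gives
$$\sigma^{\alpha+3}\Phi(\sigma)\lesssim[g]_{p,\mu}^2\,\sigma^{\alpha+1}\|f\|_p^p.$$
This proves necessity.

The condition in (b) is invariant under rotations of $g$, and $|g'_\sigma|^2$ is dominated by a Poisson average of rotations of $|g'_{\sigma/2}|^2$. Hence the condition gives $\Phi(\sigma)\lesssim\sigma^{-2}\|f_{\sigma/2}\|_p^p$, which controls the part $\sigma\le1$ of (1.1). For $\sigma\ge1$, use $\|g'_\sigma\|_\infty\le C_g2^{-\sigma}$, $\beta_\mu(\sigma)\le\sigma$ and $\|f_\sigma\|_p\lesssim\|f\|_{p,\mu}$. ∎

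## 3. From inequalities on finite tori to symbols

For an analytic polynomial $F$ on $\mathbb C^d$, the function
$$M_F(t)=\int|F(e^{t_1}z_1,\dots,e^{t_d}z_d)|^p$$
is convex on $\mathbb R^d$ and nondecreasing in each variable. For $d=1$ it is $C^1$, by the classical Hardy–Stein identity. Fubini's theorem and monotonicity of difference quotients then show that all partial derivatives exist for every $d$. Being convex, $M_F$ is differentiable. Define the *energy*
$$\mathcal E_p(F)=\sum_j\partial_jM_F(0).$$
The terms belonging to any block of variables add up to the energy of $F$ in that block, integrated over the other variables. Note that $\mathcal E_2=2\mathcal R$.

**Definition.** Let $\epsilon>0$ and $\Lambda\ge1$. A real function $V\in C(\mathbb T^d)$ is *$(p,\epsilon,\Lambda)$-small* if
$$\int V|F|^p\le\epsilon\big(\|F\|_p^p+\Lambda^{-1}\mathcal E_p(F)\big)$$
for every analytic polynomial $F$.

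This property is preserved by rotations and by averaging. We first replace a signed small function by a squared modulus.

**Lemma 3.1.** *Let $V\in C(\mathbb T^d)$ be real and let $\epsilon>0$. There are $k$ and an analytic polynomial $h$ on $(\mathbb T^d)^k$ such that*
$$|h|^2\ge \frac1k\sum_{j=1}^kV(z^{(j)}),$$
*and such that $|h|^2$ is $(p,2\epsilon,k\Lambda)$-small whenever $V$ is $(p,\epsilon,\Lambda)$-small.*

*Proof.* Take $k$ with $\|V\|_\infty/\sqrt k\le\epsilon/2$, and put $W=\big(k^{-1}\sum_jV(z^{(j)})\big)_+$. Approximate $\sqrt{W+\epsilon/4}$ uniformly by a trigonometric polynomial and multiply by a monomial. This gives an analytic polynomial $h$ with $W\le|h|^2\le W+\epsilon/2$.

Let $\|F\|_p=1$, and take expectations with respect to the density $|F|^p$. Put
$$\xi_j=\mathbb E\big[V(z^{(j)})\mid z^{(1)},\dots,z^{(j-1)}\big].$$
Apply the smallness of $V$ in block $j$, and integrate over the later blocks. The resulting upper bound is nonnegative, so it also bounds the positive part. Integrating over the earlier blocks gives
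$$\mathbb E(\xi_j)_+\le\epsilon(1+e_j/\Lambda),$$
where $e_j$ is the part of $\mathcal E_p(F)$ belonging to block $j$.

The differences $V(z^{(j)})-\xi_j$ are orthogonal, and each has $L^2$ norm at most $\|V\|_\infty$. Hence
$$\mathbb E|h|^2\le\frac\epsilon2+\frac{\|V\|_\infty}{\sqrt k}+\epsilon\Big(1+\frac{\mathcal E_p(F)}{k\Lambda}\Big).\qquad∎$$

Now let $h$ be an analytic polynomial on $\mathbb T^d$, let $\Lambda\ge1$, and let $M\in\mathbb N$. Take $\ell$ large and put $D=M\Lambda\ell$. Choose distinct primes of two kinds:

- $Md$ *light* primes, with logarithms in $[\ell,2\ell]$. Their variables form blocks $z^{(1)},\dots,z^{(M)}\in\mathbb T^d$.
- $M$ *heavy* primes, with logarithms in $[D,2D]$. Their variables are $w_1,\dots,w_M$.

All these primes may be taken larger than any prescribed number. Given a monomial $\theta$ with coefficient one, define a Dirichlet polynomial $g$ by
$$g(\infty)=0,\qquad g'=D\,\theta H,\qquad H=\frac1{\sqrt M}\sum_{i=1}^Mw_i\,h(z^{(i)}).\tag{3.1}$$

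**Lemma 3.2.** *If $|h|^2$ is $(p,\epsilon,\Lambda)$-small, then $[g]_p^2\le\epsilon$.*

*Proof.* Let $f$ be a Dirichlet polynomial. Let $F^\sigma$ be obtained from $f$ by dilating all variables as in $f_\sigma$, except for the heavy ones. Put $N(\sigma)=\|F^\sigma\|_p^p$. Then $-N'(\sigma)$ is at least $\ell$ times the energy of $F^\sigma$ in the light variables.

Put $r=e^{-\sigma D}$ and $\kappa=(1-r^2)^{-1}$, and let $h_{i,\sigma}$ be the translate of $h(z^{(i)})$ by $\sigma$. Fix all variables except $w$. Hölder's inequality and two applications of (2.1) give
$$\int|H_\sigma|^2|f_\sigma|^p\,dw\le\|H_\sigma\|_{L^{2\kappa}(dw)}^2\|f_\sigma\|^p_{L^{p/r^2}(dw)}\le\frac{\kappa r^2}M\sum_i|h_{i,\sigma}|^2\int|F^\sigma|^p\,dw .$$
Here we used that $H_\sigma$ is linear in $w$.

Each $|h_{i,\sigma}|^2$ is dominated by a Poisson average of rotations of $|h|^2$, so it is $(p,\epsilon,\Lambda)$-small. Applying this in each block yields
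$$\int|f_\sigma|^p|g'_\sigma|^2\le\frac{\epsilon D^2}{e^{2\sigma D}-1}\Big(N(\sigma)-\frac{N'(\sigma)}D\Big).$$
Multiply by $\sigma$ and integrate. Since $\int_0^\infty x(e^{2x}-1)^{-1}dx=\pi^2/24$ and $x(e^{2x}-1)^{-1}\le1/2$, the result is at most $\epsilon(\pi^2/24+1/2)\|f\|_p^p\le\epsilon\|f\|_p^p$. ∎

## 4. Failure of duality

For a polynomial $a$ of degree at most one in each of $d$ variables, let $\tilde a$ be the polynomial that equals $z_1\cdots z_d\,\overline a$ on $\mathbb T^d$. The quotient $U=a/\tilde a$ is unimodular almost everywhere on $\mathbb T^d$.

We first find $a$ for which a function of modulus $|a|$ must have large mean degree if it stays analytic after multiplication by either $U$ or $\overline U$. Tensor powers turn this into a strong constraint on Toeplitz operators. A Bell inequality then gives Theorem D.

### 4.1. The polynomial $a$

**Lemma 4.1.** *For every $K$ there are $d$ and a polynomial $a$ of degree at most one in each of $d$ variables, with $\|a\|_2=1$ and $U=a/\tilde a$ nonconstant, that has the following property. If $F$, $UF$ and $\overline UF$ belong to $H^2(\mathbb T^d;\ell^2)$ and $|F|=|a|$, then $\mathcal R(F)\ge Kd$.*

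*Proof.* Let $L$ be large. All implied constants below are absolute.

*Step 1: definition of $a$.* Put $n_l=2^{L+l}$ for $1\le l\le L$, and $d=n_1\cdots n_L$. Index the variables by $j=(j_1,\dots,j_L)$ with $1\le j_l\le n_l$. Define
$$m_{l,k}=\prod_{j:\,j_l=k}z_j,\qquad a_l=\frac1{100L}\prod_{k=1}^{n_l}\frac{1+m_{l,k}}{\sqrt2},$$
$$a=1+\sum_lx_la_l,\qquad a^*=1+\sum_l|a_l| .$$
The point $x\in\mathbb T^L$ is chosen in Step 3, and we normalize $a$ only at the end. For every $x$ we have $\|a-1\|_2\le1/100$.

Fix a variable $z_j$ and write $a=A+Bz_j$, with $A,B$ independent of $z_j$. If $U$ were independent of $z_j$, comparing coefficients in $a=U\tilde a$ would give $|A|=|B|$ on the torus. This is impossible, since $\|A\|_2\ge0.99$ and $\|B\|_2\le0.01$. So $U$ depends on every variable. A common factor of $a$ and $\tilde a$ involving $z_j$ would make $U$ independent of $z_j$. Hence $a$ and $\tilde a$ are coprime.

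*Step 2: analytic discs on which $a^*$ is large.* Fix $\zeta\in\mathbb T^d$. By taking principal arguments and subtracting their means, write
$$m_{l,k}(\zeta)=e^{-i(b_l+b_{l,k})},\qquad\sum_kb_{l,k}=0,\qquad|b_{l,k}|\le2\pi.$$
Put $C=8\pi\sqrt L$ and
$$c_j=\frac12+\frac14\operatorname{Im}\prod_{l=1}^L\Big(1+\frac{i\,b_{l,j_l}}{2\pi\sqrt L}\Big).$$
The product has modulus less than $\sqrt e$, so $0<c_j<1$. The mean of $c_j$ over $\{j:j_l=k\}$ is $\frac12+b_{l,k}/C$.

Let $y=L^{-1/4}/d$ and $r=(2-y)/(2+y)$. Define $\phi=\phi_\zeta$ by
$$\phi_j(\tau)=\zeta_j\,\frac{2+i\psi_j(\tau)}{2-i\psi_j(\tau)},\qquad\psi_j(\tau)=c_j\tau-(1-c_j)\frac{y^2}\tau .$$
This rational map sends the upper half-plane into $\mathbb D^d$ and the real line into $\mathbb T^d$. Also $\phi(iy)=r\zeta$. For real $t\ge y$,
$$\phi_j(t)=\zeta_j\exp\big(i\,(c_jt+O(y^2/t+t^3))\big).$$

Take $t=sn_l/d$ with $C\le s\le1.01C$. Summed over the $d/n_l$ variables of $m_{l,k}$, the errors are $O(n_l^{-2}+C^3(n_l/d)^2)$. This is $o(1)$ as $L\to\infty$, because $n_l$ and $d/n_l$ are at least $2^L$. Thus, modulo $2\pi$,
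$$\arg m_{l,k}(\phi(t))=\frac s2-b_l+\Big(\frac sC-1\Big)b_{l,k}+o(1).$$

Let $I_l$ be the set of such $t$ for which $s/2-b_l$ is within $1/2$ of $2\pi\mathbb Z$. The sets $I_l$ are disjoint, and $|I_l|\gtrsim Cn_l/d$. On $I_l$ all the above arguments are within $1$ of $2\pi\mathbb Z$. Since $\sqrt2\cos\frac12>1.2$, we get $\log|a_l\circ\phi|\ge n_l/10$ on $I_l$.

Let $d\eta=\pi^{-1}y(y^2+t^2)^{-1}dt$ be harmonic measure at $iy$. Then $\eta(I_l)\gtrsim yd/(Cn_l)$. Since $a^*\ge1$,
$$\int_{\mathbb R}\log(a^*\circ\phi)\,d\eta\gtrsim\frac{Lyd}C\gtrsim L^{1/4}.\tag{4.1}$$

*Step 3: choice of $x$.* At every point, Jensen's formula shows that the mean of $\log|a|$ over $x\in\mathbb T^L$ is at least
$$\log\max(1,|a_1|,\dots,|a_L|)\ge\log a^*-\log(L+1).$$
So the nonnegative quantity $\int\log\big((a^*/|a|)\circ\phi_\zeta\big)\,d\eta$ has mean at most $\log(L+1)$ over $(x,\zeta)$. By Markov's inequality and (4.1), for large $L$ there are $x$ and a set $S\subset\mathbb T^d$ of measure at least $1/2$ such that
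$$J(\zeta):=\int_{\mathbb R}\log|a\circ\phi_\zeta|\,d\eta\ge\log100\qquad(\zeta\in S).$$

*Step 4: the lower bound.* Let $F$ be as in the statement, and put $F_+=UF$ and $F_-=\overline UF$. In the polydisc,
$$\frac F{a\tilde a}=\frac{F_+}{a^2}=\frac{F_-}{\tilde a^2}.$$
Each component of this quotient is holomorphic outside $\{a=\tilde a=0\}$. That set has codimension at least two, so each component extends holomorphically to $\mathbb D^d$.

The function $|F|$ is dominated by the Poisson integral of the continuous function $|a|$. Hence $F\circ\phi$ is bounded, with boundary modulus at most $|a\circ\phi|$.

Let $\zeta\in S$. The bounded rational function $(a\tilde a)\circ\phi$ is the product of a finite Blaschke product $\mathcal B$ and an outer function whose modulus at $iy$ is $e^{2J(\zeta)}$. We have just shown that $\mathcal B$ divides $F\circ\phi$. Therefore
$$|F(r\zeta)|\le|\mathcal B(iy)|\,e^{J(\zeta)}=|(a\tilde a)(r\zeta)|\,e^{-J(\zeta)}\le\tfrac1{100}|(a\tilde a)(r\zeta)| .$$
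It follows that $\int_S|F(r\,\cdot)|\le0.02$, whereas $\int_S|F|=\int_S|a|\ge0.49$. Thus
$$0.47^2\le\|F-F(r\,\cdot)\|_2^2\le(1-r)\mathcal R(F)\le y\,\mathcal R(F).$$
So $\mathcal R(F)\gtrsim L^{1/4}d$. Normalize $a$ and take $L$ large. ∎

### 4.2. Tensor powers

Let $\mathsf T_V$ denote the Toeplitz operator with symbol $V$, and let $Rz^\alpha=|\alpha|z^\alpha$. Each $F=(F_i)\in H^2(\mathbb T^d;\ell^2)$ gives a positive trace class operator $\gamma=\sum_i\langle\cdot,F_i\rangle F_i$, and every positive trace class operator arises in this way. We have
$$\operatorname{tr}(\gamma\mathsf T_V)=\int V|F|^2,\qquad\operatorname{tr}(\gamma R)=\mathcal R(F).\tag{4.2}$$
The projections $1_{R<n}$ have finite rank. This gives the usual compactness criterion: a sequence of positive operators $\gamma_N$ with bounded traces has a trace-norm convergent subsequence if $\lim_n\limsup_N\operatorname{tr}(\gamma_N1_{R\ge n})=0$.

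Take $K,d,a,U$ as in Lemma 4.1, and put $X=|\mathsf T_U|$ and $Y=|\mathsf T_U^*|$. These are positive contractions.

**Lemma 4.2.** *Let $F_N$ be Hilbert-space-valued functions in $H^2((\mathbb T^d)^N)$ with*
$$\|F_N\|_2=1,\qquad|F_N|^2\le3\prod_{j=1}^N|a(z^{(j)})|^2,\qquad\mathcal R(F_N)\le\Lambda N.$$
*Then $\limsup_N\|(XY)^{\otimes N}F_N\|_2^2\le\Lambda/(Kd)$.*

*Proof.* Put $B=(XY)^*XY$. If $BF=F$, then $\|XYF\|=\|F\|$. This forces $YF=F$ and $XF=F$, and so $\overline UF$ and $UF$ are analytic.

For a bounded operator $A$ on $H^2(\mathbb T^d)$, let $A_N=N^{-1}\sum_jA^{(j)}$, where $A^{(j)}$ acts in block $j$. Let $k=\lfloor\sqrt N\rfloor$ and $G_N=B_N^kF_N$. Define a positive trace class operator $\gamma_N$ on $H^2(\mathbb T^d)$ by
$$\operatorname{tr}(\gamma_NA)=\langle A_NG_N,G_N\rangle.$$
The arithmetic–geometric mean inequality for the commuting operators $B^{(j)}$ gives $B^{\otimes N}\le B_N^N\le B_N^{2k}$ for $N\ge4$. It therefore suffices to bound $t=\limsup_N\operatorname{tr}\gamma_N$.

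For each fixed bounded $A$,
$$\|[A_N,B_N^k]\|\le2k\|A\|/N\to0 .$$
If $A\ge0$, polynomial approximation of the square root also gives $\|[A_N^{1/2},B_N^k]\|\to0$. We now record three properties of $\gamma_N$.

First, $\operatorname{tr}(\gamma_N(1-B))\le\max_{0\le x\le1}x^{2k}(1-x)\to0$.

Second, for $A=\min(R,n)$ with $n$ fixed,
$$\operatorname{tr}(\gamma_NA)=\|A_N^{1/2}B_N^kF_N\|^2\le\langle A_NF_N,F_N\rangle+o(1)\le\Lambda+o(1).$$

Third, let $V$ be continuous and put $v=\int V|a|^2$. The bound on $|F_N|^2$ and independence of the blocks give
$$\|((\mathsf T_V)_N-v)F_N\|^2\le\int\Big|\frac1N\sum_jV(z^{(j)})-v\Big|^2|F_N|^2\le\frac{3\|V\|_\infty^2}N .$$
Hence $\operatorname{tr}(\gamma_N\mathsf T_V)=v\operatorname{tr}\gamma_N+o(1)$.

By the second property, a subsequence converges in trace norm to some $\gamma$ with $\operatorname{tr}\gamma=t$ and $\operatorname{tr}(\gamma R)\le\Lambda$. Let $F=(F_i)$ correspond to $\gamma$. The first property gives $BF_i=F_i$ for all $i$, and the third gives $|F|^2=t|a|^2$. Lemma 4.1 now yields $tKd\le\Lambda$. ∎

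### 4.3. Proof of Theorem D

Use Lemma 4.1 with $10^5K$ in place of $K$. On $\mathbb T^3$ define
$$Q(\omega)=1+\frac1{2\sqrt2}\operatorname{Re}\Big[\omega_1\big(\omega_2(\omega_3+\overline\omega_3)+\overline\omega_2(\omega_3-\overline\omega_3)\big)\Big].$$
Since $|\omega_3+\overline\omega_3|+|\omega_3-\overline\omega_3|\le2\sqrt2$, we have $0\le Q\le2$. Also
$$\sum_{e\in\{\pm1\}^3}|\widehat Q(e)|=\sqrt2 .$$

Take three groups of $N$ blocks, each block having $d$ variables. Let $\omega_i$ be the product of $U(z^{(j)})$ over the blocks in group $i$. With $n=3Nd$, set
$$u_N=\frac1{c_N}\,Q(\omega_1,\omega_2,\omega_3)\prod_{j=1}^{3N}|a(z^{(j)})|^2,$$
where $c_N$ is chosen so that $\int u_N=1$. The functions $|a|^2$, $|a|^2U=a^2\,\overline{z_1\cdots z_d}$ and $|a|^2\overline U$ have spectrum in $\{-1,0,1\}^d$. Hence $u_N$ has spectrum in $\{-1,0,1\}^n$.

Since $U$ is a nonconstant rational function, $\big|\int U^k|a|^2\big|<1$ for every $k\ne0$. It follows that $c_N\to1$ and
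$$\sum_{e\in\{\pm1\}^3}\Big|\int\omega^eu_N\Big|\longrightarrow\sqrt2.\tag{4.3}$$

Suppose that for all large $N$ we have $u_N=|F_N|^2$ with $\mathcal R(F_N)\le Kn$. Let $X_i$ and $Y_i$ denote $X^{\otimes N}$ and $Y^{\otimes N}$ acting in group $i$. Apply Lemma 4.2 to each group, absorbing the other two groups into the Hilbert space of values. This gives
$$\limsup_N\|X_iY_iF_N\|^2\le3\cdot10^{-5}.\tag{4.4}$$

The polar decomposition gives $|\langle TF,F\rangle|\le\frac12\langle(|T|+|T^*|)F,F\rangle$ for every bounded operator $T$. The modulus of $\mathsf T_{\omega^e}$ is the product of $X_i$ over the indices with $e_i=1$ and of $Y_i$ over those with $e_i=-1$. So the sum in (4.3) is at most
$$\Big\langle\prod_{i=1}^3(X_i+Y_i)F_N,F_N\Big\rangle.$$

From $(1-X_i-Y_i)^2\ge0$, $X_i^2\le X_i$ and $Y_i^2\le Y_i$ we obtain
$$0\le X_i+Y_i\le1+X_iY_i+Y_iX_i .$$
These three inequalities concern different tensor factors, so they can be multiplied. The product on the right has $26$ terms other than the identity. Each contains some $X_iY_i$ or its adjoint as a tensor factor, and so contributes at most $\max_i\|X_iY_iF_N\|$. Now (4.3) and (4.4) give
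$$\sqrt2\le1+26\sqrt{3\cdot10^{-5}}<1.15,$$
a contradiction. ∎

### 4.4. Proof of Theorem A

Let $K,n,u$ be as in Theorem D. Consider the convex cone
$$\{(|F|^2,t):F\in H^2(\mathbb T^n;\ell^2),\ t\ge\mathcal R(F)\}$$
in the product of the space of real measures on $\mathbb T^n$ with $\mathbb R$. It is weak-star closed. This follows from (4.2), because the sets $\{\gamma\ge0:\operatorname{tr}(\gamma(1+R))\le c\}$ are compact in trace norm and $\operatorname{tr}(\gamma R)$ is lower semicontinuous.

The cone does not contain $(u,Kn)$. By the Hahn–Banach theorem there are a real $V\in C(\mathbb T^n)$ and $c\ge0$ such that
$$\int V|F|^2\le c\,\mathcal R(F)\ \text{ for all analytic polynomials }F,\qquad\int Vu>cKn.$$
After increasing $c$ slightly and rescaling, we may take $c=1/(Kn)$. Then $V$ is $(2,1/K,n)$-small and $\int Vu>1$.

Lemma 3.1 gives a polynomial $h$ in $d=kn$ variables such that $|h|^2$ is $(2,2/K,d)$-small and
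$$A:=\int|h|^2u^{\otimes k}>1.$$
Use (3.1) with $\Lambda=d$, with $M\ge\deg h$, and with $\theta$ equal to the product of all the light variables. Lemma 3.2 gives $[g]_2^2\le2/K$.

Let $\mathbf u=u^{\otimes kM}$, regarded as a function of the light variables, and put $f=\theta\mathbf uH$. The condition on the spectrum of $u$ makes $\theta\mathbf u$ analytic, of degree at most two in each light variable. Thus $f$ is a Dirichlet polynomial of length at most $e^{8D}$. Integrating first in $w$ gives $\int|H|^2\mathbf u=A$. Hence
$$\langle f',g\rangle=\langle f,g'\rangle=DA,\qquad\|f\|_1=\int|H|\,\mathbf u\le\sqrt A .$$
Bernstein's inequality for the group of vertical translations gives $\|f'\|_1\le8D\|f\|_1$. Therefore
$$|\langle f',g\rangle|\ge\tfrac18\|f'\|_1 .$$

Since $K$ was arbitrary, we can choose such pairs $(f_j,g_j)$ on pairwise disjoint sets of primes, with $[g_j]_2\le4^{-j}$. Put $g=\sum_j2^jg_j$. By Theorem C, the series $\sum_j2^jT_{g_j}$ converges in operator norm on $\mathcal H^2$. In particular $g\in\mathcal H^2$. Each $T_{g_j}$ is compact, because
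$$T_{m^{-s}}(n^{-s})=\frac{\log m}{\log mn}\,(mn)^{-s}.$$
So $T_g$ is compact. On the other hand,
$$|\langle f_j',g\rangle|=2^j|\langle f_j',g_j\rangle|\ge2^{j-3}\|f_j'\|_1 .\qquad∎$$

## 5. The sets of exponents

Let $\gamma$ now denote the Gaussian measure $\pi^{-1}e^{-|z|^2}dA$ on $\mathbb C$. For a compact set $P\subset(0,\infty)$, the set $\mathbb NP=\{kp:k\in\mathbb N,\ p\in P\}$ is closed. The integers in Theorem B come from the argument principle, through the next lemma.

**Lemma 5.1.** *Let $q>0$ and $q\notin\mathbb NP$. There is a real $V\in C_c^\infty(\mathbb C)$ such that $\int V|z|^qd\gamma>0$ and*
$$\int V|\varphi|^p\,d\gamma\le0\quad\text{for all }p\in P\text{ and all }\varphi\in\mathbb C[z].\tag{5.1}$$

*Proof.* Let $\delta=\operatorname{dist}(q,\mathbb NP\cup\{0\})>0$. For $\varphi\ne0$ and $z=e^{t+i\vartheta}$, put
$$\psi=|z|^{-q/2}|\varphi(z)|^{p/2},\qquad\lambda=p\,\frac{z\varphi'(z)}{\varphi(z)}-q .$$
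Let $N(t)$ be the mean of $\psi^2$ over $\vartheta$. It is convex, since $\psi^2$ is subharmonic in $t+i\vartheta$.

Consider a circle $|z|=e^t$ that contains no zero of $\varphi$. On it, $N''(t)$ is the mean of $|\lambda|^2\psi^2$, and $|\partial_\vartheta\psi|\le\frac12|\lambda|\psi$. By the argument principle, the mean of $\lambda$ has modulus at least $\delta$. The Cauchy–Schwarz inequality gives
$$\delta\min_\vartheta\psi\le\sqrt{N''},\qquad\max_\vartheta\psi-\min_\vartheta\psi\le\pi\sqrt{N''}.$$
Hence $N''\ge cN$, where $c=(\pi+1/\delta)^{-2}$. By convexity, this holds on all of $\mathbb R$ in the sense of distributions.

Take a nonzero $\chi\ge0$ in $C_c^\infty(\mathbb R)$, and set
$$V(z)=(c\chi-\chi'')(\log|z|)\,|z|^{-q-2}e^{|z|^2}.$$
Then $\int V|\varphi|^pd\gamma=2\int(c\chi-\chi'')N\,dt\le0$, while $\int V|z|^qd\gamma=2c\int\chi\,dt>0$. ∎

On $\mathbb T^d$ let $Z=(z_1+\dots+z_d)/\sqrt d$.

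**Lemma 5.2.** *Suppose that a real $V\in C_c^\infty(\mathbb C)$ satisfies (5.1), and let $\epsilon>0$. For all large $d$, the function $V(Z)$ is $(p,\epsilon,1)$-small for every $p\in P$.*

*Proof.* Suppose not. Then, along a sequence $d\to\infty$, there are exponents $p_d\to p$ in $P$ and polynomials $F=F_d$ with $\|F\|_{p_d}=1$ and
$$\int V(Z)|F|^{p_d}>\epsilon\,(1+\mathcal E_{p_d}(F)).$$
In particular $\mathcal E_{p_d}(F)\le\|V\|_\infty/\epsilon$.

*Step 1: reduction to bounded degree.* Let $\mathsf P_r$ be convolution with the product Poisson kernel. Then $|F(r\,\cdot)|^{p_d}\le\mathsf P_r|F|^{p_d}$. By convexity of $M_F$, the integral of the difference is at most $\mathcal E_{p_d}(F)\log(1/r)$.

Also $\mathsf P_r[V(Z)]=\mathbb E\,V(rZ+W)$, where $\mathbb E|W|^2=1-r^2$. This tends to $V(Z)$ as $r\to1$, uniformly on the torus and in $d$. We may therefore fix $r<1$, independent of $d$, with
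$$\int V(Z)|F(r\,\cdot)|^{p_d}>\epsilon/2.$$

For $z\in\mathbb T^d$ and $|\tau|=\sqrt r$, the quantity $|F(\tau z)|^{p_d}$ is at most $(1-r)^{-1}$ times the mean of $|F(e^{i\vartheta}z)|^{p_d}$ over $\vartheta$. Cauchy's estimates in $\tau$ show that the Taylor polynomials of $F(r\,\cdot)$ converge to it in $L^{p_d}$, uniformly in $d$. They also bound each homogeneous part in $L^{p_d}$, and hence, by (2.1), in every $L^b$ with $b<\infty$.

We thus obtain a fixed $n\ge1$ and polynomials $G=G_d$ of degree at most $n$, bounded in every $L^b$, with
$$\int V(Z)|G|^{p_d}>\epsilon/3.\tag{5.2}$$

*Step 2: separating the variable $Z$.* Put $\partial=d^{-1/2}\sum_j\partial/\partial z_j$. A unitary change of coordinates gives
$$G=\sum_{k=0}^nY_kZ^k,\qquad\partial Y_k=0,\qquad\deg Y_k\le n .$$
The summands are orthogonal for Gaussian measure on $\mathbb C^d$. On polynomials of degree at most $n$, the Gaussian $L^2$ norm lies between the torus norm and $\sqrt{n!}$ times the torus norm. So the $Y_k$ are bounded in $L^2(\mathbb T^d)$. Pass to a subsequence along which $(Z,Y_0,\dots,Y_n)$ converges in law to a probability measure $\Pi$.

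*Step 3: independence in the limit.* We use Stein's method. Let $\mathcal D=d^{-1/2}\sum_jz_j^2\,\partial/\partial z_j$. Since $\sqrt d\,\mathcal Dz^\alpha=\sum_j\alpha_jz^{\alpha+e_j}$, Schur's test gives $\|\mathcal D\|\le n/\sqrt d$ on the polynomials of degree at most $n$ in $L^2(\mathbb T^d)$.

For smooth $\Psi$, integration by parts on the torus gives
$$\int\overline z_j\Psi=\int\big(\partial_{z_j}\Psi-\overline z_j^{\,2}\,\partial_{\overline z_j}\Psi\big).$$
Apply this to $\Psi=\Phi(Z,Y_0,\dots,Y_n)$ with $\Phi\in C_c^\infty$, and sum over $j$. We get
$$\int\overline Z\,\Phi=\int\Phi_Z-\int\Big(\Phi_{\overline Z}\,\overline{\mathcal DZ}+\sum_k\Phi_{\overline Y_k}\overline{\mathcal DY_k}\Big)=\int\Phi_Z+O(d^{-1/2}).$$
In the limit, $\partial_Z(e^{|Z|^2}\Pi)=0$ in the sense of distributions. This measure is real, so it is invariant under translations in $Z$. Thus, under $\Pi$, the variable $Z$ has law $\gamma$ and is independent of $(Y_0,\dots,Y_n)$.

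By uniform integrability, the left side of (5.2) converges to
$$\mathbb E\int V(z)\Big|\sum_kY_kz^k\Big|^pd\gamma(z).$$
This is at most $0$ by (5.1), a contradiction. ∎

**Proposition 5.3.** *Let $P,J\subset(0,\infty)$ be compact with $J\cap\mathbb NP=\emptyset$, and let $\epsilon>0$. There is a Dirichlet polynomial $g$ with $g(\infty)=0$, involving only primes above any prescribed bound, such that*
$$[g]_p\le\epsilon\quad(p\in P),\qquad[g]_{q,\mu}\ge c(q,\mu)\quad(q\in J,\ \mu\text{ doubling}).$$
*The constant $c(q,\mu)>0$ depends only on $q$ and $\mu$.*

*Proof.* By Lemma 5.1, scaling and continuity, $J$ is a finite union of compact sets on each of which a single $V$ satisfies both (5.1) and $\int V|z|^qd\gamma\ge2\int|z|^qd\gamma$. It is enough to treat one such set. Indeed, we can divide $\epsilon$ by the number of sets and add the resulting symbols on disjoint sets of primes. The upper bounds add, since $[\cdot]_p$ is a seminorm. The lower bounds persist by Lemma 2.1, applied with $\lambda$ equal to the indicator of the primes of one summand.

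Choose $d$ so large that $V(Z)$ is $(p,\epsilon^2/2,1)$-small for all $p\in P$, and
$$\int V(Z)|Z|^q\ge\int|Z|^q\qquad(q\in J).$$
The first requirement is met by Lemma 5.2. The second follows from the central limit theorem, uniformly on $J$, because all moments of $Z$ are bounded independently of $d$.

Lemma 3.1 gives $h$ on $(\mathbb T^d)^k$ such that $|h|^2$ is $(p,\epsilon^2,k)$-small for $p\in P$. With $\varphi=Z^{\otimes k}$ it also gives
$$\int|h|^2|\varphi|^q\ge\int|\varphi|^q\qquad(q\in J).\tag{5.3}$$
Use (3.1) with this $h$, with $\Lambda=k$ and $\theta=1$, and with $M$ large. Lemma 3.2 gives $[g]_p\le\epsilon$ on $P$.

For the lower bound, test on $f=\varphi^{\otimes M}$. This polynomial is homogeneous of degree $Mk=D/\ell$ in the light variables. Hence
$$e^{-2\sigma D}\|f\|_q\le\|f_\sigma\|_q\le e^{-\sigma D}\|f\|_q .$$
If $\sigma\le3/D$, the heavy variables are dilated by factors at least $e^{-6}$, and the light ones by factors in $[e^{-6/(Mk)},1]$. Integrate first in $w$, and then use (5.3) and continuity. For large $M$ we obtain
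$$\int|f_\sigma|^q|g'_\sigma|^2\ge\tfrac12e^{-12}D^2\|f_\sigma\|_q^q\qquad(\sigma\le3/D,\ q\in J).$$

On $[2/D,3/D]$ we have $\beta_\mu(\sigma)\ge\mu[0,1/D]/D$. So the integral in (1.1), with exponent $q$, is at least
$$\tfrac12e^{-12-6q}\,\mu[0,1/D]\,\|f\|_q^q.$$
Finally, a dyadic decomposition and the doubling condition give
$$\|f\|_{q,\mu}^q\le\|f\|_q^q\int e^{-q\sigma D}d\mu(\sigma)\le C(q,\mu)\,\mu[0,1/D]\,\|f\|_q^q.\qquad∎$$

**Proof of Theorem B.** Clearly (3) implies (2).

Assume (2). If $g\notin\mathcal G$, then $E$ is empty. Otherwise $E=\{p:[g]_{p,\mu}<\infty\}$ by Theorem C. By Fatou's lemma, $p\mapsto[g]_{p,\mu}$ is a supremum of lower semicontinuous functions. So $E$ is an $F_\sigma$ set. It is closed under integer multiples by (2.2). This proves (1).

Assume (1). If $E=\emptyset$, take $g=\zeta$, which is not in $\mathcal G$. Otherwise write $E=\bigcup_nP_n$, where the $P_n$ are increasing nonempty compact sets. Put $\rho_n(q)=\min(1,\operatorname{dist}(q,\mathbb NP_n))$. For $n,k\ge1$ define the compact sets
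$$J_{n,k}=\{q\in[1/n,n]:2^{-k}\le\rho_n(q)\le2^{1-k}\},$$
$$P_{n,k}=P_n\cup\{p\in[1/k,k]:\operatorname{dist}(p\mathbb N,J_{n,k})\ge2^{-k}\}.$$
Then $J_{n,k}\cap\mathbb NP_{n,k}=\emptyset$.

For fixed $n$, every $p>0$ belongs to $P_{n,k}$ for all large $k$. To see this, note that only the finitely many multiples of $p$ below $n+1$ matter. A multiple that lies in $\mathbb NP_n$ is at distance at least $2^{-k}$ from $J_{n,k}$. Any other multiple has positive distance from $\mathbb NP_n$, and so its distance from $J_{n,k}$ stays bounded below as $k\to\infty$.

Apply Proposition 5.3 to $P_{n,k}$, $J_{n,k}$ and $\epsilon=2^{-n-k}$. This gives polynomials $g_{n,k}$, which we place on pairwise disjoint sets of primes. Put
$$g=\sum_{n,k}n\,g_{n,k}.$$

Let $p\in E$. Then $p\in P_{n,k}$ for all but finitely many pairs $(n,k)$, so $\sum_{n,k}n[g_{n,k}]_p<\infty$. Testing (1.1) on $f=1$ gives $\|g_{n,k}\|_2\le2[g_{n,k}]_p$. Hence the series converges in $\mathcal H^2$, and $[g]_p<\infty$. By (2.2) and Theorem C, $p\in E_\mu(g)$ for every admissible $\mu$.

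Let $q\notin E$, and let $\mu$ be doubling. Each $\mathbb NP_n$ is a closed subset of $E$. So for every large $n$ there is $k$ with $q\in J_{n,k}$. Lemma 2.1 gives
$$[g]_{q,\mu}\ge n\,[g_{n,k}]_{q,\mu}\ge n\,c(q,\mu).$$
Letting $n\to\infty$ shows that $q\notin E_\mu(g)$. This proves (3). ∎

**Two questions left open.** By (2.2), the symbol of Theorem A gives a bounded operator on $\mathcal H^p$ for every even $p$. On the other hand, boundedness on $\mathcal H^{1/k}$, with $k\in\mathbb N$, implies $g\in(\mathcal H^1)^*$ by [BPS]. We have not decided this implication for the remaining exponents. Nor have we decided whether every set in Theorem B occurs for a given non-doubling measure.

## References

[An] V. Andersson, *Exotic operators on the Hardy spaces of the infinite-dimensional torus*, arXiv:2609.12859.

[Ba] F. Bayart, *Hardy spaces of Dirichlet series and their composition operators*, Monatsh. Math. 136 (2002).

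[BBSS] A. Bondarenko, O. F. Brevig, E. Saksman and K. Seip, *Linear space properties of $H^p$ spaces of Dirichlet series*, Trans. Amer. Math. Soc. 372 (2019).

[BL] M. Bailleul and P. Lefèvre, *Some Banach spaces of Dirichlet series*, Studia Math. 226 (2015).

[BPS] O. F. Brevig, K.-M. Perfekt and K. Seip, *Volterra operators on Hardy spaces of Dirichlet series*, J. Reine Angew. Math. 754 (2019); arXiv:1602.04729.

[CHSH] J. F. Clauser, M. A. Horne, A. Shimony and R. A. Holt, *Proposed experiment to test local hidden-variable theories*, Phys. Rev. Lett. 23 (1969).

[GLQ] C. Gómez-Cabello, P. Lefèvre and H. Queffélec, *Volterra operator acting on Bergman spaces of Dirichlet series*, arXiv:2402.12524.

[KQSS] S. Konyagin, H. Queffélec, E. Saksman and K. Seip, *Riesz projection and bounded mean oscillation for Dirichlet series*, Studia Math. 262 (2022); arXiv:2005.11951.

[Li] E. H. Lieb, *Density functionals for Coulomb systems*, Int. J. Quantum Chem. 24 (1983).

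[LW] Z. Li and M. Wang, *Volterra operators bounded precisely for even exponents on Hardy spaces of Dirichlet series*, arXiv:2612.05469.

[SS] E. Saksman and K. Seip, *Some open questions in analysis for Dirichlet series*, arXiv:1601.01616.

[W] F. B. Weissler, *Logarithmic Sobolev inequalities and hypercontractive estimates on the circle*, J. Funct. Anal. 37 (1980).
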